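\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\B}{\mathbb B}
\renewcommand{\S}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Deformation by actions of K\"ahlerian Lie groups]{A short proof of the universal deformation formula for actions of K\"ahlerian Lie groups}
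\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bieliavsky and Gayral have shown that a tempered action of a negatively curved K\"ahlerian Lie group on a Fr\'echet algebra deforms the product of the smooth vectors, and that the result carries a $C^*$-norm when one starts from a $C^*$-algebra. We give a short proof of both statements, for all the groups and all the kernels they consider. It rests on a single estimate: the star-product of two Schwartz functions decays rapidly when one of them is translated to infinity. We deduce this estimate from associativity, left-invariance and the trace property, without any integration by parts against the phase of the kernel.
\end{abstract}

\maketitle

\section*{Introduction}

A left-invariant star-product on a Lie group $\B$ ought to deform every algebra on which $\B$ acts. For formal power series this principle is due to Drinfel'd \cite{Dr}. Its analytic version asks for a meaning of the expression
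\begin{equation}\label{UDF}
a\star^\alpha b=\int_{\B\times\B}K(x,y)\,\alpha_x(a)\,\alpha_y(b)\,dx\,dy ,
\end{equation}
where $K$ is the two-point kernel of the star-product and $\alpha$ is the action. Rieffel \cite{Ri} treated $\B=\R^{2n}$ with the Moyal kernel. Bieliavsky and Gayral \cite{BG} treated the normal $\bf j$-groups, a class which contains the Lie groups with a left-invariant K\"ahler structure of negative curvature. Their kernels $K_{\theta,\tau}$, which go back to \cite{Bi,BM} and are recalled in \eqref{kernel}, are unbounded. The integral \eqref{UDF} is taken in the oscillatory sense, that is, as a limit along cut-off functions. The main result of \cite{BG} consists of the following two statements.

\medskip
\noindent{\bf Universal Deformation Formula for Fr\'echet Algebras.}
{\it For a tempered action $\alpha$ of a normal $\bf j$-group on a Fr\'echet algebra $\CA$, formula \eqref{UDF} with $K=K_{\theta,\tau}$ defines an associative and jointly continuous product on the space $\CA^\infty$ of smooth vectors.}

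\medskip
\noindent{\bf Universal Deformation Formula for $C^*$-Algebras.}
{\it For a strongly continuous action by $*$-automorphisms on a $C^*$-algebra $A$, the deformed algebra $A^\infty$ has a continuous involution and a canonical continuous $C^*$-norm.}
\medskip

In \cite{BG}, the first statement comes from a theory of oscillatory integrals on Lie groups, built by iterated integration by parts along a flag of subspaces of the Lie algebra. The hypotheses of that theory are then checked for the phase of $K_{\theta,\tau}$. The second statement requires, in addition, an equivariant quantization of $\B$, a wavelet analysis, and another oscillatory integral with its own phase and symbol classes. We know of no other proof. Dual cocycles give a second construction of the deformed $C^*$-algebra \cite{NT}, but its comparison with the algebra of smooth vectors \cite{BGNT} relies on the estimates of \cite{BG}. The recent notes \cite{Bi26} also refer to \cite{BG} for the theorem, and the convergence results of \cite{EHW} concern formal twists acting on analytic vectors.

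Our proof puts the algebra before the analysis. A partial Fourier transform and a change of variables turn the star-product of Schwartz functions into the composition of integral operators. Cyclicity of the trace and left-invariance then give
\begin{equation}\label{key}
\|f\star L_xg\|_{L^2}^2=\int_\B(\bar f\star f)(y)\,(g\star\bar g)(x^{-1}y)\,dy .
\end{equation}
The right hand side decays rapidly in $x$, simply because two Schwartz functions are being moved apart. By interpolation, $f\star L_xg$ decays rapidly in every Schwartz seminorm. Both theorems follow from this fact and a partition of unity.

Several ingredients are borrowed. The reduction of the star-product to an operator product is due to \cite{Bi,BM}. Up to conventions of sign and normalization, the operators we use are those of \cite[Chapter 6]{BG}, which extend Unterberger's Fuchs calculus \cite{Un}. The trace property is recorded in \cite{BGNT}, and for operators of rank one \eqref{key} is Moyal's identity. The symbol spaces, and the passage from symbols to smooth vectors, follow \cite{Ri,BG}. Deriving composition and boundedness from the decay of products of localized symbols, by a partition of unity and the Cotlar--Stein lemma, is the classical scheme of \cite{CV,BL}; see also \cite[Chapter 2]{Le}. Our contribution is to obtain that decay from \eqref{key}, which removes the analysis of the phase altogether. No result of \cite{BG} is used in the proofs.

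The paper is organized as follows. Section \ref{S1} sets up the function spaces. In Section \ref{S2} we study the product of Schwartz functions and prove the decay estimate, Proposition \ref{decay}. The Fr\'echet case is Theorem \ref{Frechet} in Section \ref{S3}. Section \ref{S4} contains the Calder\'on--Vaillancourt type estimate and the $C^*$-case, Theorem \ref{Cstar}.

\section*{Notations and conventions}

Let $d\ge0$, and equip $V=\R^d\times\R^d$ with the symplectic form $\omega((n,m),(n',m'))=n\cdot m'-n'\cdot m$. The {\bf elementary normal $\bf j$-group} $\S$ of dimension $2d+2$ is $\R\times V\times\R$ with the law
$$
(a,v,t)(a',v',t')=\big(a+a',\;e^{-a'}v+v',\;e^{-2a'}t+t'+\tfrac12e^{-a'}\omega(v,v')\big).
$$
Thus $(a,v,t)=\exp(aH)\exp(v+tE)$, where $[H,v]=v$, $[H,E]=2E$, $[v,v']=\omega(v,v')E$ and $[v,E]=0$.

All we need to know about a normal $\bf j$-group $\B$ is Pyatetskii-Shapiro's structure theorem \cite{PS}, on which the definition of the kernel already depends. It says that $\B=(\cdots(\S_N\ltimes\S_{N-1})\cdots)\ltimes\S_1$ with $\S_j$ elementary, and that $g\in\S_{j+1}\cdots\S_N$ acts on $\S_j$ by $(a,v,t)\mapsto(a,R_j(g)v,t)$, where $R_j(g)\in{\rm Sp}(V_j)$. We write $x=x_1\cdots x_N$ with $x_j=(a_j,v_j,t_j)\in\S_j$, and $x_{>j}=x_{j+1}\cdots x_N$. Then
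\begin{equation}\label{law}
(x^{-1}y)_j=R_j(x_{>j})^{-1}\cdot(x_j^{-1}y_j).
\end{equation}
In particular, $dx=\prod_j2\,da_j\,dv_j\,dt_j$ is a left Haar measure.

A smooth function or map on a Euclidean space is {\bf tempered} if each of its derivatives has at most polynomial growth. Fix $\theta\in\R\setminus\{0\}$ and set
$$
\sigma(a)=\tfrac2\theta\sinh2a,\qquad\gamma(a)=(\cosh a)^d(\cosh2a)^{1/2}.
$$
For $\tau\in C^\infty(\R,\C)$ such that $e^{\pm\tau}$ are tempered, the two-point kernel of $\S$ at $x=(a,v,t)$, $x'=(a',v',t')$ is
\begin{align}\label{kernel}
K_{\theta,\tau}(x,x')={}&(\pi\theta)^{-2d-2}\,\gamma(a)\gamma(a')\gamma(a-a')\;
e^{\tau(\sigma(a))+\tau(-\sigma(a'))-\tau(\sigma(a-a'))}\\
&\times\exp\Big\{i\sigma(a)t'-i\sigma(a')t+\tfrac{2i}\theta\cosh a\,\cosh a'\,\omega(v,v')\Big\}.\nonumber
\end{align}
On $\B$, for an $N$-tuple $\tau=(\tau_1,\dots,\tau_N)$ of such functions, one sets $K_{\theta,\tau}(x,y)=\prod_jK_{\theta,\tau_j}(x_j,y_j)$. The parameters allowed in \cite{BG} all satisfy our condition on $\tau$. Since \eqref{kernel} is ${\rm Sp}(V)$-invariant, \eqref{law} gives
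\begin{equation}\label{factor}
K_{\theta,\tau}(x^{-1}y,x^{-1}z)=\prod_jK_{\theta,\tau_j}(x_j^{-1}y_j,x_j^{-1}z_j).
\end{equation}

We put $L_xF(y)=F(x^{-1}y)$. We fix a Euclidean norm and a basis of the Lie algebra $\fb$, and let $\CU_k$ be the finite set of products of at most $k$ basis elements in the enveloping algebra. For $X\in\CU_k$, $\widetilde X$ is the associated left-invariant differential operator. The letter $\CE$ denotes a Fr\'echet space, $p$ a continuous seminorm, and $\CD(\B,\CE)$ the space of smooth compactly supported functions. A Fr\'echet algebra $\CA$ is a Fr\'echet space with a jointly continuous associative product. For each $p$ on $\CA$ we choose a continuous seminorm $p'$ with $p(ab)\le p'(a)p'(b)$. We omit $p$ from the notation when it is the norm of a Banach space. Constants $C$ may change from line to line, and never depend on the functions being estimated.

\section{Symbol spaces}\label{S1}

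This section collects the facts about $\B$ which do not involve the kernel.

We use the global chart $x\mapsto(\sinh a_j,v_j,t_j)_j$, and write $|x|$ for the Euclidean norm in it. Temperedness on $\B$, and the Schwartz space $\CS(\B,\CE)$, are the usual Euclidean notions in this chart. Note that $a_j$ and $e^{\zeta a_j}$, $\zeta\in\C$, are tempered. Recall that tempered maps can be composed, and that Schwartz spaces are continuously preserved by multiplication with a tempered function and by a diffeomorphism which is tempered together with its inverse. Set
$$
w(x)=\max\big(\|\Ad_x\|,\|\Ad_x^{-1}\|\big).
$$
Then $w\ge1=w(e)$, $w(x^{-1})=w(x)$ and $w(xy)\le w(x)w(y)$. Hence $w(xy)^\kappa\le w(x)^\kappa w(y)^{|\kappa|}$ for all $\kappa\in\Z$.

\begin{lem}\label{group}
The multiplication and the inversion of $\B$ are tempered. Each of the functions $w(x)$ and $1+|x|$ is bounded by a constant times a power of the other. In particular $w$ is proper, and $w^{-k_0}$ is integrable for some $k_0\in\N$.
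\end{lem}

\begin{proof}
Let $\pi$ be a finite dimensional representation of $\B$. The element $v_j+t_jE_j$ lies in $[\fb,\fb]$ and $\fb$ is solvable, so it acts nilpotently by Lie's theorem. Thus $\pi(\exp(v_j+t_jE_j))$ is polynomial in $(v_j,t_j)$. The entries of $\pi(\exp(a_jH_j))$ are linear combinations of functions $a_j^ke^{\zeta a_j}$. So $\pi(x)$ and $\pi(x)^{-1}$ are tempered. Applied to $x\mapsto R_j(x_{>j})$, this shows by \eqref{law} that $(x,y)\mapsto x^{-1}y$ is tempered, which proves the first claim. Applied to $\Ad$, it bounds $w$ from above.

For the lower bound, compute modulo the Lie algebra of the normal subgroup $\S_1\cdots\S_{j-1}$. This subgroup acts trivially on the quotient, and $x_{>j}$ fixes $H_j$ and $E_j$. Hence
$$
\Ad_xE_j\equiv e^{2a_j}E_j,\qquad\Ad_xH_j\equiv H_j-e^{a_j}v_j-2e^{2a_j}t_jE_j .
$$
It follows that $e^{2|a_j|}\le w(x)$ and $|v_j|+|t_j|\le Cw(x)^2$. The last assertion follows, as the Haar measure has a bounded density in the chart.
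\end{proof}

\begin{dfn}
For $F\in C^\infty(\B,\CE)$, $\kappa\in\Z$ and $k\in\N$, let
$$
|F|_{p,\kappa,k}=\max_{X\in\CU_k}\,\sup_{x\in\B}\,w(x)^{-\kappa}\,p\big(\widetilde XF(x)\big),\qquad\|F\|_{p,k}=|F|_{p,-k,k}.
$$
The {\bf symbol space} $\CO(\B,\CE)$ consists of those $F$ such that, for each $p$, there is $\kappa$ with $|F|_{p,\kappa,k}<\infty$ for all $k$. We say that $F_n\to F$ in $\CO$ if, for each $p$, there is $\kappa$ with $|F_n-F|_{p,\kappa,k}\to0$ for all $k$. The symbols for which one can always take $\kappa=0$ form the Fr\'echet space $\CB(\B,\CE)$.
\end{dfn}

Clearly $|L_xF|_{p,\kappa,k}\le w(x)^{|\kappa|}|F|_{p,\kappa,k}$. By Lemma \ref{group}, the left-invariant vector fields are combinations of the coordinate vector fields with tempered coefficients, and conversely. Therefore the seminorms $\|\cdot\|_{p,k}$ define $\CS(\B,\CE)$ and its topology.

Let $(e_\nu)$ be the Hermite functions of the chart, divided by the square root of the Haar density $\prod_j2/\cosh a_j$. They form a real orthonormal basis of $L^2(\B)$. Put $c_\nu(f)=\int e_\nu f\,dx$.

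\begin{lem}\label{Hermite}
Every $f\in\CS(\B,\CE)$ equals $\sum_\nu e_\nu c_\nu(f)$. For each $k$ there are $l$ and $C$ such that
\begin{align}
\sum_\nu\|e_\nu\|_k\;p(c_\nu(f))&\le C\|f\|_{p,l},&&f\in\CS(\B,\CE),\label{expand}\\
\|f\|_k^2&\le C\|f\|_{L^2}\|f\|_l,&&f\in\CS(\B).\label{interp}
\end{align}
\end{lem}

\begin{proof}
The square root of the density and its inverse are tempered, so this is a statement about Euclidean Hermite expansions \cite[Appendix to V.3]{RS}. The numbers $\|e_\nu\|_k$ grow polynomially in $\nu$. Moving powers of the harmonic oscillator onto $f$ gives, for each $s$, a bound $p(c_\nu(f))\le C(1+|\nu|)^{-s}\|f\|_{p,l}$. This yields the expansion and \eqref{expand}. For scalar $f$ and $s$ large enough, two applications of the Cauchy--Schwarz inequality give
$$
\|f\|_k^2\le C\sum_\nu(1+|\nu|)^{2s}|c_\nu(f)|^2\le C\|f\|_{L^2}\Big(\sum_\nu(1+|\nu|)^{4s}|c_\nu(f)|^2\Big)^{1/2},
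$$
and \eqref{interp} follows.
\end{proof}

We next localize. Fix $\psi\in\CD(\B)$ with $\int\psi(x^{-1})\,dx=1$, so that $\int L_x\psi\,dx=1$. For $f\in\CD(\B,\CE)$ put $f_x=\psi\cdot L_{x^{-1}}f$. The map $x\mapsto f_x\in\CS(\B,\CE)$ is continuous and compactly supported, and by the Leibniz rule
\begin{equation}\label{local}
f=\int_\B L_xf_x\,dx,\qquad\|f_x\|_{p,k}\le C\,w(x)^\kappa\,|f|_{p,\kappa,k}.
\end{equation}

A {\bf cut-off sequence} is a sequence $\chi_n\in\CD(\B)$ which is bounded in $\CB(\B)$ and, on each compact set, equal to $1$ for large $n$. An example is $\chi_n=\int_{w(x)\le n}L_x\psi\,dx$. If $|F|_{p,\kappa,k}<\infty$, the Leibniz rule and the properness of $w$ give
\begin{equation}\label{cut}
|\chi_nF|_{p,\kappa,k}\le C|F|_{p,\kappa,k},\qquad|F-\chi_nF|_{p,\kappa+1,k}\to0 .
\end{equation}
So $\chi_nF\to F$ in $\CO$ for every symbol $F$, and $\chi_nf\to f$ in $\CS$ for every Schwartz function $f$.

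\section{The star-product of Schwartz functions}\label{S2}

For $f,g\in\CS(\B,\CA)$, the integral
$$
(f\star_\tau g)(x)=\iint K_{\theta,\tau}(x^{-1}y,x^{-1}z)\,f(y)\,g(z)\,dy\,dz
$$
converges absolutely, because the kernel has polynomial growth. Evidently $L_x(f\star_\tau g)=L_xf\star_\tau L_xg$. We write $\star$ for $\star_0$. In this section we identify $\star$ with a product of operators, reduce $\star_\tau$ to $\star$, and prove the decay estimate.

Let $Q=\prod_j(\R\times\R^{d_j})$, with points $q=(r_j,u_j)_j$ and Lebesgue measure. Schwartz functions on $Q$ and on $Q\times Q$ are defined using the chart $(\sinh r_j,u_j)_j$. Put $h=(2\pi|\theta|)^{\dim\B/2}$.

\begin{prop}\label{quant}
There is a topological isomorphism $f\mapsto k_f$ from $\CS(\B)$ onto $\CS(Q\times Q)$ such that the operators $\Omega(f)$ on $L^2(Q)$ with integral kernels $k_f$ satisfy
$$
\Omega(\bar f)=\Omega(f)^*,\qquad h\Tr\big(\Omega(f)\Omega(g)\big)=\int fg\,dx,\qquad\Omega(f\star g)=\Omega(f)\Omega(g).
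$$
In particular, $\star$ is a continuous associative product on $\CS(\B)$.
\end{prop}

\begin{proof}
By \eqref{factor}, the general case is obtained by carrying out the following computation in each of the $N$ groups of variables. So let $\B=\S$. To $q=(r,u)$ and $q'=(r',u')$ attach
$$
a=\frac{r+r'}2,\quad b=\frac{r-r'}2,\quad n=\frac{u+u'}{2\cosh b},\quad\eta=\frac{\cosh b}\theta\,(u-u'),\quad\xi=\sigma(b),
$$
and define
$$
k_f(q,q')=\frac2h\,(\cosh2b)^{1/2}\iint f\big(a,(n,m),t\big)\,e^{i(\eta\cdot m+\xi t)}\,dm\,dt .
$$
The map $(q,q')\mapsto(a,n,\eta,\xi)$ is a diffeomorphism. In our charts it is tempered, and so is its inverse, since $\sinh2b=\theta\xi/2$ makes $e^{\pm b}$ tempered functions of $\xi$. The factors $(\cosh2b)^{\pm1/2}$ are tempered too. Hence $f\mapsto k_f$ is a topological isomorphism. Exchanging $q$ and $q'$ changes the signs of $\eta$ and $\xi$, so $\Omega(\bar f)=\Omega(f)^*$. Moreover
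$$
da\,dn\,d\eta\,d\xi=2|\theta|^{-d-1}\cosh2b\;dq\,dq',
$$
so Plancherel's formula gives $h\|k_f\|_{L^2}^2=\|f\|_{L^2}^2$. The trace formula follows by polarization.

For multiplicativity, take three points $x_\ell=(a_\ell,v_\ell,t_\ell)$ of $\S$, indexed by $\ell\in\Z/3\Z$, with $v_\ell=(n_\ell,m_\ell)$. Put $b_\ell=a_{\ell+2}-a_{\ell+1}$ and $c_\ell=\cosh b_\ell$. Insert
$$
x_0^{-1}x_\ell=\big(a_\ell-a_0,\;v_\ell-e^{a_0-a_\ell}v_0,\;t_\ell-e^{2(a_0-a_\ell)}t_0-\tfrac12e^{a_0-a_\ell}\omega(v_0,v_\ell)\big)
$$
into \eqref{kernel}, and use the identities
$$
e^{-s}\sinh s'-e^{-s'}\sinh s=\sinh(s'-s),\qquad e^{-s}\sinh s'+e^{-s'}\cosh s=\cosh(s'-s).
$$
The result is
\begin{multline}\label{three}
K_{\theta,0}(x_0^{-1}x_1,x_0^{-1}x_2)\\
=(\pi\theta)^{-2d-2}\prod_\ell\gamma(b_\ell)\exp\Big\{i\sigma(b_\ell)t_\ell+\tfrac{2i}\theta\,c_\ell c_{\ell+1}\,\omega(v_\ell,v_{\ell+1})\Big\}.
\end{multline}
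On the other hand,
$$
\Tr\big(\Omega(f_0)\Omega(f_1)\Omega(f_2)\big)=\iiint\prod_\ell k_{f_\ell}(q_\ell,q_{\ell+1})\;dq_0\,dq_1\,dq_2 .
$$
Take as new variables the $(a_\ell,n_\ell)$ attached to the pairs $(q_\ell,q_{\ell+1})$. Then
\begin{gather*}
\tfrac12(r_\ell-r_{\ell+1})=b_\ell,\qquad\tfrac12(u_\ell-u_{\ell+1})=c_{\ell+2}n_{\ell+2}-c_{\ell+1}n_{\ell+1},\\
dq_0\,dq_1\,dq_2=4^{d+1}\prod_\ell c_\ell^d\,da_\ell\,dn_\ell .
\end{gather*}
Hence $\xi_\ell=\sigma(b_\ell)$ and $\sum_\ell\eta_\ell\cdot m_\ell=\frac2\theta\sum_\ell c_\ell c_{\ell+1}\,\omega(v_\ell,v_{\ell+1})$. We recognize the phase and the amplitude of \eqref{three}. Since $4^{d+1}h^{-2}=(\pi\theta)^{-2d-2}$, and all the integrals converge absolutely, we get
\begin{equation}\label{triple}
h\Tr\big(\Omega(f_0)\Omega(f_1)\Omega(f_2)\big)=\int f_0\,(f_1\star f_2)\,dx .
\end{equation}
Composition of kernels is continuous on $\CS(Q\times Q)$. So $\Omega(f_1)\Omega(f_2)=\Omega(g)$ for some $g\in\CS(\B)$, depending continuously on $(f_1,f_2)$. The left hand side of \eqref{triple} equals $\int f_0g\,dx$ for every $f_0$, whence $g=f_1\star f_2$.
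\end{proof}

Let $P$ be the operator which multiplies the partial Fourier transform $\int f\,e^{i\sum_j\xi_jt_j}\,dt_1\cdots dt_N$ by $\exp\sum_j\tau_j(\xi_j)$.

\begin{lem}\label{P}
The operator $P$ is a topological automorphism of $\CS(\B)$ commuting with left translations, and $f\star_\tau g=P^{-1}(Pf\star Pg)$.
\end{lem}

\begin{proof}
It is an automorphism because the $e^{\pm\tau_j}$ are tempered. By \eqref{law}, a left translation transforms the variables $(a_j,v_j)$ among themselves and adds to $t_j$ a function of these variables. So it commutes with $P$.

For the last identity, consider again one factor. Replacing $K_{\theta,0}$ by $K_{\theta,\tau}$ multiplies \eqref{three} by $e^{-\tau(-\xi_0)}e^{\tau(\xi_1)}e^{\tau(\xi_2)}$, where $\xi_\ell=\sigma(b_\ell)$ is the frequency against which $t_\ell$ is integrated. As $e^{-\tau(-\xi)}$ is the multiplier of the transpose of $P^{-1}$, this gives $\int f_0\,(f_1\star_\tau f_2)=\int f_0\,P^{-1}(Pf_1\star Pf_2)$ for all $f_0$.
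\end{proof}

These results pass to vector-valued functions. Indeed, at each point of $\B$ we have
\begin{equation}\label{series}
f\star_\tau g=\sum_{\mu,\nu}(e_\mu\star_\tau e_\nu)\,c_\mu(f)\,c_\nu(g),
\end{equation}
and by \eqref{expand} the series converges in $\CS(\B,\CA)$. So $\star_\tau$ is a continuous associative product on $\CS(\B,\CA)$. In the same way Lemma \ref{P} holds on $\CS(\B,\CA)$, with bounds $\|P^{\pm1}f\|_{p,k}\le C\|f\|_{p,l}$.

We come to the estimate on which everything else depends.

\begin{prop}\label{decay}
For each $k$ there are $l$ and $C$ such that, for all $f,g\in\CS(\B,\CA)$ and $x\in\B$,
$$
\|f\star L_xg\|_{p,k}\le C\,w(x)^{-k}\,\|f\|_{p',l}\,\|g\|_{p',l}.
$$
\end{prop}

\begin{proof}
Assume first that $\CA=\C$. By Proposition \ref{quant} and the cyclicity of the trace,
$$
\|f\star g\|_{L^2}^2=h\Tr\big(\Omega(f)^*\Omega(f)\,\Omega(g)\Omega(g)^*\big)=\int(\bar f\star f)\,(g\star\bar g)\,dy .
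$$
Replacing $g$ by $L_xg$ and using left-invariance, we obtain \eqref{key}. Since $w(x)\le w(y)w(x^{-1}y)$, it follows that for every $s\in\N$ there is $l$ with
\begin{equation}\label{L2}
\|f\star L_xg\|_{L^2}^2\le C\,w(x)^{-2s}\,\|\bar f\star f\|_{2s+k_0}\,\|g\star\bar g\|_{2s}\le C\,w(x)^{-2s}\,\|f\|_l^2\,\|g\|_l^2 .
\end{equation}
Now fix $k$. By \eqref{interp} and the continuity of $\star$, there is $k'$, depending only on $k$, such that
$$
\|f\star L_xg\|_k^2\le C\,\|f\star L_xg\|_{L^2}\,\|f\|_{k'}\,\|L_xg\|_{k'}\le C\,\|f\star L_xg\|_{L^2}\;w(x)^{k'}\,\|f\|_{k'}\,\|g\|_{k'} .
$$
Applying \eqref{L2} with $s=k'+2k$ proves the scalar case. In general, write $f\star L_xg=\sum_{\mu,\nu}(e_\mu\star L_xe_\nu)\,c_\mu(f)\,c_\nu(g)$, apply the scalar case to each term, and sum by means of \eqref{expand}.
\end{proof}

\section{Deformation of Fr\'echet algebras}\label{S3}

We first extend the product to symbols, and then restrict it to the orbits of smooth vectors.

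\begin{lem}\label{apriori}
Given $\kappa,\lambda\in\Z$ and $k\in\N$, there are $l$ and $C$ such that, for all $f,g\in\CS(\B,\CA)$,
\begin{equation}\label{est}
|P^{\pm1}f|_{p,\kappa,k}\le C\,|f|_{p,\kappa,l},\qquad|f\star_\tau g|_{p,\kappa+\lambda,k}\le C\,|f|_{p',\kappa,l}\,|g|_{p',\lambda,l}.
\end{equation}
\end{lem}

\begin{proof}
By density we may take $f,g\in\CD(\B,\CA)$. Let $s=k+|\kappa|+|\lambda|+k_0$, $X\in\CU_k$ and $z\in\B$. By \eqref{local}, $P^{\pm1}f=\int L_x(P^{\pm1}f_x)\,dx$, so that
$$
p\big(\widetilde XP^{\pm1}f(z)\big)\le C\,|f|_{p,\kappa,l}\int w(x^{-1}z)^{-s}\,w(x)^\kappa\,dx .
$$
The substitution $x=zx'$ bounds the integral by $Cw(z)^\kappa$, which gives the first estimate. Similarly
$$
f\star g=\iint L_x\big(f_x\star L_{x^{-1}y}\,g_y\big)\,dx\,dy ,
$$
and Proposition \ref{decay} together with \eqref{local} gives
$$
p\big(\widetilde X(f\star g)(z)\big)\le C\,|f|_{p',\kappa,l}\,|g|_{p',\lambda,l}\iint w(x^{-1}z)^{-s}\,w(x^{-1}y)^{-s}\,w(x)^\kappa\,w(y)^\lambda\,dx\,dy .
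$$
With $x=zx'$ and $y=zx'y'$, the double integral is at most
$$
w(z)^{\kappa+\lambda}\iint w(x')^{|\kappa|+|\lambda|-s}\,w(y')^{|\lambda|-s}\,dx'\,dy'\le C\,w(z)^{\kappa+\lambda}.
$$
This is the second estimate for $\tau=0$. The general case follows from it, from the first estimate and from Lemma \ref{P}.
\end{proof}

\begin{prop}\label{symbols}
For $F,G\in\CO(\B,\CA)$, the limits
$$
P^{\pm1}F=\lim_nP^{\pm1}(\chi_nF),\qquad F\star_\tau G=\lim_n\,(\chi_nF)\star_\tau(\chi_nG)
$$
exist in $\CO(\B,\CA)$ and do not depend on the cut-off sequence. These operations extend those on $\CS(\B,\CA)$, satisfy \eqref{est}, and commute with left translations. The product $\star_\tau$ is associative, $P^{-1}$ is the inverse of $P$, and $F\star_\tau G=P^{-1}(PF\star PG)$.
\end{prop}

\begin{proof}
Given $p$, choose $\kappa$ and $\lambda$ such that $|F|_{p',\kappa,l}$ and $|G|_{p',\lambda,l}$ are finite for all $l$. By \eqref{cut} and \eqref{est}, the sequence $(\chi_nF)\star_\tau(\chi_nG)$ is Cauchy for all the seminorms $|\cdot|_{p,\kappa+\lambda+2,k}$, $k\in\N$. So it converges in $C^\infty(\B,\CA)$, and for these seminorms. Two cut-off sequences give the same limit, because they can be interlaced. The first inequality in \eqref{cut} shows that \eqref{est} survives in the limit. The operators $P^{\pm1}$ are treated in the same way.

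By \eqref{est}, the extended operations are sequentially continuous for convergence in $\CO$, as are the left translations. The asserted identities hold for Schwartz functions, and every symbol is a limit of such functions. They therefore hold for all symbols.
\end{proof}

\begin{dfn}\label{tempact}
A strongly continuous action $\alpha$ of $\B$ by automorphisms of $\CA$ is {\bf tempered} if, for each $p$, there are $\kappa$ and a continuous seminorm $\hat p$ such that $p(\alpha_x(a))\le w(x)^\kappa\,\hat p(a)$ for all $x\in\B$ and $a\in\CA$.
\end{dfn}

\begin{rmk}
This covers the tempered actions of \cite{BG}. There, the growth of $\alpha$ is bounded by positive functions $\mu$ satisfying, among other things, $|\widetilde X\mu|\le C_X\mu$ for $X\in\fb$. So $\log\mu$ is Lipschitz for a left-invariant Riemannian metric. Now in each factor
$$
(a,v,t)=(a+s,0,0)\,(0,e^{-s}v,e^{-2s}t)\,(-s,0,0),\qquad s=\log(1+|v|+|t|).
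$$
By Lemma \ref{group}, the distance from $e$ to $x$ is thus at most $C(1+\log w(x))$. Hence $\mu\le Cw^\kappa$ for some $\kappa$.
\end{rmk}

Write $\alpha(a)$ for the function $x\mapsto\alpha_x(a)$. The space $\CA^\infty$ of those $a$ for which $\alpha(a)$ is smooth is a Fr\'echet space for the seminorms $p(X^\alpha a)$, where $X^\alpha a=\widetilde X\alpha(a)(e)$ and $X\in\bigcup_k\CU_k$.

\begin{thm}[Universal Deformation Formula for Fr\'echet Algebras]\label{Frechet}
Let $\alpha$ be a tempered action of a normal $\bf j$-group $\B$ on a Fr\'echet algebra $\CA$. For $a,b\in\CA^\infty$, the limit
$$
a\star^\alpha_{\theta,\tau}b=\lim_n\iint K_{\theta,\tau}(x,y)\,\chi_n(x)\,\chi_n(y)\,\alpha_x(a)\,\alpha_y(b)\,dx\,dy
$$
exists and does not depend on the cut-off sequence. It defines an associative and jointly continuous product on $\CA^\infty$, and
\begin{equation}\label{hom}
\alpha(a\star^\alpha_{\theta,\tau}b)=\alpha(a)\star_\tau\alpha(b).
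\end{equation}
\end{thm}

\begin{proof}
Since $\widetilde X\alpha(a)=\alpha(X^\alpha a)$, we have, with the notation of Definition \ref{tempact},
\begin{equation}\label{orbit}
|\alpha(a)|_{p,\kappa,k}\le\max_{X\in\CU_k}\hat p(X^\alpha a),\qquad k\in\N .
\end{equation}
So $\alpha(a)$ and $\alpha(b)$ are symbols. By Proposition \ref{symbols}, the limit exists in $\CA$ and equals $(\alpha(a)\star_\tau\alpha(b))(e)$. The continuous automorphism $\alpha_x$ passes through the integral and the limit, and $\alpha_x\circ\alpha(a)=L_{x^{-1}}\alpha(a)$. Hence, by left-invariance,
$$
\alpha_x(a\star^\alpha_{\theta,\tau}b)=\big(L_{x^{-1}}\alpha(a)\star_\tau L_{x^{-1}}\alpha(b)\big)(e)=\big(\alpha(a)\star_\tau\alpha(b)\big)(x).
$$
This is \eqref{hom}, and it shows that $a\star^\alpha_{\theta,\tau}b$ is a smooth vector. As $a\mapsto\alpha(a)$ is injective, associativity is inherited from $\star_\tau$. Finally, $X^\alpha(a\star^\alpha_{\theta,\tau}b)=\widetilde X(\alpha(a)\star_\tau\alpha(b))(e)$, so \eqref{est} and \eqref{orbit} give joint continuity.
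\end{proof}

\begin{rmk}
The limit also holds in the topology of $\CA^\infty$. Indeed, the relation $X^\alpha\alpha_x=\alpha_x(\Ad_{x^{-1}}X)^\alpha$ shows that $\alpha$ is tempered on the Fr\'echet algebra $\CA^\infty$, all of whose elements are smooth, and the theorem applies to this algebra. Our product is the one of \cite{BG}, since the oscillatory integral there is this same limit along a particular cut-off sequence \cite[Section 4.1]{BG}.
\end{rmk}

\section{Deformation of $C^*$-algebras}\label{S4}

Let now $A$ be a $C^*$-algebra, and let $\CK$ be the algebra of compact operators on $L^2(Q)$. We shall represent $\CB(\B,A)$ by multipliers of $\CK\otimes A$. For $f\in\CS(\B,A)$, put $f^*(x)=f(x)^*$ and
$$
\Omega(f)=\sum_\nu\Omega(e_\nu)\otimes c_\nu(f)\in\CK\otimes A .
$$
The series converges in norm, because $\|\Omega(e_\nu)\|\le h^{-1/2}$.

\begin{lem}\label{rep}
The map $\Omega:(\CS(\B,A),\star)\to\CK\otimes A$ is a continuous injective $*$-homomorphism with dense range, and $\|\Omega(L_xf)\|=\|\Omega(f)\|$ for all $x\in\B$.
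\end{lem}

\begin{proof}
It is a continuous $*$-homomorphism by Proposition \ref{quant}, \eqref{expand} and \eqref{series}. It is injective because $({\rm id}\otimes\varphi)\,\Omega(f)=\Omega(\varphi\circ f)$ for every continuous linear form $\varphi$ on $A$. Its range is dense because $\Omega(\CS(\B))$ is dense in $\CK$.

The map $h^{1/2}\Omega$ extends to a unitary from $L^2(\B)$ onto the Hilbert--Schmidt operators $L^2(Q)\otimes\overline{L^2(Q)}$. For scalar $f$, it carries the operator $\Lambda(f):g\mapsto f\star g$ to $\Omega(f)\otimes1$. Thus $\|\Omega(f)\|=\|\sum_\nu\Lambda(e_\nu)\otimes c_\nu(f)\|$ for all $f\in\CS(\B,A)$. Since $L_x$ is unitary on $L^2(\B)$ and $L_x\Lambda(e_\nu)L_x^{-1}=\Lambda(L_xe_\nu)$, this norm is invariant under left translations.
\end{proof}

\begin{prop}\label{CVS}
There are $k$ and $C$, independent of $A$, such that $\|\Omega(f)\|\le C\,|f|_{0,k}$ for all $f\in\CS(\B,A)$.
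\end{prop}

\begin{proof}
By density, let $f\in\CD(\B,A)$. By \eqref{local}, $T=\Omega(f)$ is the integral of the continuous compactly supported family $T_x=\Omega(L_xf_x)$. Lemma \ref{rep} gives
$$
\|T_x^*T_y\|=\|\Omega(f_x^*\star L_{x^{-1}y}f_y)\|,\qquad\|T_xT_y^*\|=\|\Omega(f_x\star L_{x^{-1}y}f_y^*)\|.
$$
By the continuity of $\Omega$, Proposition \ref{decay} and \eqref{local}, there is $k$ such that both norms are at most $\beta(x^{-1}y)^2$, where $\beta=C\,|f|_{0,k}\,w^{-k_0}$ is integrable.

We conclude by the Cotlar--Stein argument. The norm of $T_{y_1}^*T_{y_2}\cdots T_{y_{2n-1}}^*T_{y_{2n}}$ can be estimated by grouping consecutive factors in pairs, starting either from the first or from the second factor. The geometric mean of the two bounds is at most $\sup_x\|T_x\|\prod_{i=1}^{2n-1}\beta(y_i^{-1}y_{i+1})$. Integrate over $y_{2n},\dots,y_2$, and then over $y_1$ in the support $Z$ of $x\mapsto T_x$. This gives
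$$
\|T\|^{2n}=\|(T^*T)^n\|\le{\rm vol}(Z)\,\sup_x\|T_x\|\;\|\beta\|_{L^1}^{2n-1}.
$$
Taking $2n$-th roots and letting $n\to\infty$, we obtain $\|T\|\le\|\beta\|_{L^1}$.
\end{proof}

By Proposition \ref{symbols}, $(\CB(\B,A),\star_\tau)$ is a Fr\'echet algebra and $P$ is a topological automorphism of the underlying space. The identity $(F\star G)^*=G^*\star F^*$ holds for Schwartz functions by Lemma \ref{rep}, hence for symbols by passing to the limit. Therefore
$$
F^\dagger=P^{-1}\big((PF)^*\big)
$$
is a continuous involution of $(\CB(\B,A),\star_\tau)$. It equals $F^*$ when $\overline{\tau_j(-\xi)}=\tau_j(\xi)$ for all $j$, and in particular when $\tau=0$. On $\CS(\B,A)$ we put $\Omega_\tau=\Omega\circ P$. This is a $*$-homomorphism for $\star_\tau$ and $\dagger$.

\begin{thm}[Calder\'on--Vaillancourt type estimate]\label{CV}
For $F\in\CB(\B,A)$, the sequence $\Omega_\tau(\chi_nF)$ converges strictly to a multiplier $\Omega_\tau(F)$ of $\CK\otimes A$. The map $\Omega_\tau$ is an injective $*$-homomorphism on $(\CB(\B,A),\star_\tau,\dagger)$, and there are $k$ and $C$, independent of $A$, such that
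$$
\|\Omega_\tau(F)\|\le C\max_{X\in\CU_k}\,\sup_{x\in\B}\|\widetilde XF(x)\| .
$$
\end{thm}

\begin{proof}
By Proposition \ref{CVS}, \eqref{est} and \eqref{cut}, we have $\|\Omega_\tau(\chi_nF)\|\le C|F|_{0,k}$ for a suitable $k$ and all $n$. Let $g\in\CS(\B,A)$. Apply \eqref{est} with $\kappa=1$ and $\lambda$ arbitrarily negative. It shows that $F\star_\tau g$ is a Schwartz function and that $(\chi_nF)\star_\tau g\to F\star_\tau g$ in $\CS(\B,A)$. The same holds with $g$ on the left. Since the elements $\Omega_\tau(g)$ are dense in $\CK\otimes A$, the bounded sequence $\Omega_\tau(\chi_nF)$ converges strictly. Its limit obeys the stated bound and is characterized by either of the relations
\begin{equation}\label{mult}
\Omega_\tau(F)\,\Omega_\tau(g)=\Omega_\tau(F\star_\tau g),\qquad\Omega_\tau(g)\,\Omega_\tau(F)=\Omega_\tau(g\star_\tau F).
\end{equation}
Associativity shows that $\Omega_\tau$ is multiplicative. Taking adjoints in \eqref{mult} shows that $\Omega_\tau(F^\dagger)=\Omega_\tau(F)^*$.

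Suppose that $\Omega_\tau(F)=0$, and put $G=PF$. By \eqref{mult} and Lemma \ref{rep}, $G\star g=0$ for every $g\in\CS(\B,A)$. For $f_1,f_2\in\CS(\B)$ and $c\in A$ we have
$$
\int\big(G\star(f_1c)\big)\,f_2\,dx=\int Gc\,(f_1\star f_2)\,dx .
$$
Indeed, this follows from the cyclicity of \eqref{triple} when $G$ is a Schwartz function, and in general by cutting off. The products $f_1\star f_2$ span a dense subspace of $\CS(\B)$, since their kernels include all the tensor products of two functions in $\CS(Q)$. Hence $Gc=0$ for every $c\in A$. So $G=0$, and $F=0$.
\end{proof}

\begin{thm}[Universal Deformation Formula for $C^*$-Algebras]\label{Cstar}
Let $\alpha$ be a strongly continuous action of a normal $\bf j$-group $\B$ by $*$-automorphisms of a $C^*$-algebra $A$. Then $a^\dagger=\alpha(a)^\dagger(e)$ is a continuous involution of $(A^\infty,\star^\alpha_{\theta,\tau})$, and
$$
\|a\|_{\theta,\tau}=\|\Omega_\tau(\alpha(a))\|
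$$
is a $C^*$-norm on this involutive algebra. Moreover, $\|a\|_{\theta,\tau}\le C\max_{X\in\CU_k}\|X^\alpha a\|$, with $k$ and $C$ independent of $A$ and $\alpha$.
\end{thm}

\begin{proof}
The action is isometric, so $|\alpha(a)|_{0,k}=\max_{X\in\CU_k}\|X^\alpha a\|$. By \eqref{hom}, $a\mapsto\alpha(a)$ is thus an embedding of Fr\'echet algebras from $A^\infty$ into $(\CB(\B,A),\star_\tau)$. Its range consists of the $F$ such that $\alpha_x\circ F=L_{x^{-1}}F$ for all $x$. This condition is preserved by $P^{\pm1}$ and by $F\mapsto F^*$, so $\alpha(a^\dagger)=\alpha(a)^\dagger$. All the assertions now follow from Theorem \ref{CV}.
\end{proof}

\begin{rmk}
The norm can be described without the operators $\Omega$. Complete $\CS(\B,A)$ to a Hilbert $A$-module for the inner product
$$
\langle f,g\rangle=\int(Pf)^*\,(Pg)\,dx=h\,(\Tr\otimes{\rm id})\big(\Omega_\tau(f)^*\,\Omega_\tau(g)\big).
$$
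The completion is $L^2(Q)\otimes\overline{L^2(Q)}\otimes A$. By \eqref{mult}, the operator $g\mapsto\alpha(a)\star_\tau g$ is the amplification of $\Omega_\tau(\alpha(a))$, so its norm is $\|a\|_{\theta,\tau}$. Hence the norm does not depend on the Lagrangian splittings of the spaces $V_j$, nor on $\psi$ or $\chi_n$. This is also the description of the deformed norm given in \cite[Section 7.5]{BG}, so the completion of $A^\infty$ is the $C^*$-deformation of Bieliavsky and Gayral.
\end{rmk}

\end{document}
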